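\documentclass[11pt,letterpaper]{amsart}

\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\e}{\mathrm e}
\newcommand{\BW}{\mathrm{BW}}
\newcommand{\Pd}{P_{\mathrm{diag}}}
\newcommand{\Pol}{\mathcal P_m(\CC^n)}

\title{Bombieri--Weyl Contractivity at the Critical Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every complex $m$-homogeneous polynomial, in any number of
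variables, satisfies $\|P\|_{\BW}\le\sup_{\|z\|_p\le1}|P(z)|$ when
$p\ge\max\{2m,16\}$. Hence the Bombieri--Weyl contractivity threshold is
exactly $2m$ for every $m\ge8$. It was previously known to be $2m+O(1)$
for sufficiently large $m$. At $p=2m$ the extremal polynomials are the
diagonal ones, and the inequality has a remainder term of optimal order
in $m$. A restriction on the degree is necessary: a quadratic form in
three variables shows that the threshold for $m=2$ is larger than $4$.
The proof rests on a Bernstein-type inequality on the polytorus that is
an identity for all diagonal polynomials. For $m\ge8$ it also gives the
symmetric Hardy--Littlewood inequalities with constant one in the whole
range $m<p\le\infty$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

The Bombieri--Weyl norm measures a homogeneous polynomial by the
Euclidean length of its symmetric coefficient tensor. It is unitarily
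invariant, and it is the norm in Bombieri's inequality for products of
polynomials \cite{BBEM}. We compare it with the supremum norms on the
unit balls of $\ell_p^n$.

Let $\TT$ be the unit circle, and let $\Pol$ be the space of polynomials
\[
 P(z)=\sum_{|\alpha|=m}b_\alpha z^\alpha,\qquad z\in\CC^n,
\]
with complex coefficients, in the usual multi-index notation. With
$N_\alpha:=m!/\alpha!$, put
\[
 \|P\|_{\BW}:=\Bigl(\sum_{|\alpha|=m}\frac{|b_\alpha|^2}{N_\alpha}\Bigr)^{1/2},
 \qquad
 \|P\|_p:=\sup_{\|z\|_p\le1}|P(z)|,
 \qquad
 \mathcal C^{\BW}_{m,p}:=\sup_{n\ge1}\ \sup_{0\ne P\in\Pol}
 \frac{\|P\|_{\BW}}{\|P\|_p}.
\]
The multi-indices $me_1,\dots,me_n$ are called \emph{pure}, and all the
others \emph{nonpure}. We write $\Pd(z):=\sum_jb_{me_j}z_j^m$ and say
that $P$ is \emph{diagonal} if $P=\Pd$. For $p>m$, the substitution
$y_j=z_j^m$ and duality give
\begin{equation}\label{eq:diagonal}
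 \|\Pd\|_p=\|(b_{me_j})_j\|_{p/(p-m)},
\end{equation}
where the exponent is $1$ if $p=\infty$.

Galicer, Mansilla, and Muro \cite{GMM} studied how comparisons of this
kind depend on the dimension. The polynomials $z_1^m+\dots+z_n^m$ show
that $\mathcal C^{\BW}_{m,p}=\infty$ for $p<2m$, and $z_1^m$ shows that
$\mathcal C^{\BW}_{m,p}\ge1$ for all $p$. Since $\|P\|_p$ is
nondecreasing in $p$, contractivity is governed by the threshold
\[
 p_m:=\inf\{p:\mathcal C^{\BW}_{m,p}=1\}\ge2m.
\]
Clearly $p_1=2$. N\'u\~nez-Alarc\'on, Pellegrino, Raposo, and Teixeira
\cite{NPRT} proved that, for some unspecified absolute constants
$C,A>0$ and $m_0$,
\begin{equation}\label{eq:known}
 \mathcal C^{\BW}_{m,2m}\le1+\frac Cm\quad(m\ge1),
 \qquad
 p_m\le2m+A\quad(m\ge m_0).
\end{equation}
Their argument absorbs the nonpure terms into the gap between two
sequence norms of the diagonal coefficients. By \eqref{eq:diagonal},
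that gap vanishes at $p=2m$, where every diagonal polynomial has
quotient one. Our main result reaches this exponent, and it gives an
explicit contractive range in every degree.

\begin{maintheorem}[The exact threshold]\label{thm:A}
Let $m\ge2$ and $\max\{2m,16\}\le p\le\infty$. For every $n\in\NN$ and
every $P\in\Pol$,
\begin{equation}\label{eq:A}
 \|P\|_{\BW}\le\|P\|_p.
\end{equation}
In particular,
\[
 \mathcal C^{\BW}_{m,2m}=1\quad\text{and}\quad p_m=2m
 \qquad\text{for every }m\ge8.
\]
If $p=2m$, equality holds in \eqref{eq:A} exactly when $P$ is diagonal.
If $p>2m$, it holds exactly when $P(z)=cz_j^m$ for some $j$ and some
$c\in\CC$.
\end{maintheorem}

Thus the second estimate in \eqref{eq:known} holds with $A=0$ and
$m_0=8$, and also with $A=12$ and $m_0=1$. The formula $p_m=2m$ does not
extend to all degrees.

\begin{maintheorem}[The quadratic exception]\label{thm:B}
One has $\mathcal C^{\BW}_{2,4}>1$ and $4<p_2\le16$.
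\end{maintheorem}

For the five degrees $3\le m\le7$ we obtain $2m\le p_m\le16$, and we do
not decide whether $p_m=2m$.

The same method applies to the Bombieri $q$-norms
\[
 \Lambda_{m,q}(P):=\Bigl(\sum_{|\alpha|=m}N_\alpha^{1-q}|b_\alpha|^q\Bigr)^{1/q},
 \qquad \Lambda_{m,2}(P)=\|P\|_{\BW},
\]
taken at the Hardy--Littlewood exponents
\[
 q_{m,p}:=
 \begin{cases}
  \dfrac p{p-m},&m<p\le2m,\\[3mm]
  \dfrac{2mp}{mp+p-2m},&2m\le p<\infty,
 \end{cases}
 \qquad q_{m,\infty}:=\frac{2m}{m+1}.
\]
The inequality $\Lambda_{m,q_{m,p}}(P)\le\|P\|_p$ was proved in
\cite{NPRT} for $m\ge m_0$ and $p\ge2m+A$. We obtain it for all $p>m$,
with a large extra weight on the nonpure terms. For $m\ge8$ set
\begin{equation}\label{eq:gamma}
 \gamma_m:=\frac m2\Bigl(\frac2{m^4}\Bigr)^{1/m}
 \Bigl(1-\frac1m\Bigr)^{3-3/m}.
\end{equation}
Then $\gamma_m/m\to1/2$, and Lemma~\ref{lem:Gamma} below shows that
$\gamma_m>m/8\ge1$.

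\begin{maintheorem}[Bombieri $q$-norm contractivity with remainder]
\label{thm:C}
Let $m\ge8$, $m<p\le\infty$, and $q=q_{m,p}$. For every $n\in\NN$ and
every $P\in\Pol$,
\begin{equation}\label{eq:C}
 \Lambda_{m,q}(\Pd)^q+\gamma_m^{q/2}\,\Lambda_{m,q}(P-\Pd)^q\le\|P\|_p^q.
\end{equation}
Consequently $\Lambda_{m,q}(P)\le\|P\|_p$. For $p\le2m$, the last
inequality is an equality exactly when $P$ is diagonal. For $p>2m$, it
is an equality exactly when $P(z)=cz_j^m$.
\end{maintheorem}

We record three consequences. The case $p=\infty$ of the first one is the
symmetric Bohnenblust--Hille inequality with constant one.

\begin{corollary}[Symmetric forms in the full range]\label{cor:HL}
Let $m\ge8$, $m<p\le\infty$, and $q=q_{m,p}$. Every symmetric $m$-linear
form $T:(\CC^n)^m\to\CC$ satisfies
\[
 \Bigl(\sum_{i_1,\dots,i_m=1}^n|T(e_{i_1},\dots,e_{i_m})|^q\Bigr)^{1/q}
 \le\sup_{\|z\|_p\le1}|T(z,\dots,z)|.
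\]
\end{corollary}

\begin{corollary}[Critical stability]\label{cor:stability}
For $m\ge8$ and $P\in\Pol$,
\[
 (\gamma_m-1)\,\|P-\Pd\|_{\BW}^2\le\|P\|_{2m}^2-\|P\|_{\BW}^2.
\]
The factor $\gamma_m-1\sim m/2$ cannot be replaced by a number larger
than $m-1$.
\end{corollary}

\begin{corollary}[Exact subcritical constants]\label{cor:subcritical}
For $m\ge8$, $m\le p\le2m$, and every $n\in\NN$,
\[
 \max_{0\ne P\in\Pol}\frac{\|P\|_{\BW}}{\|P\|_p}=n^{m/p-1/2}.
\]
\end{corollary}

\begin{proof}[Proof of Corollaries \ref{cor:HL}--\ref{cor:subcritical}]
If $P(z)=T(z,\dots,z)$, each $\alpha$ accounts for $N_\alpha$ entries of
$T$, all equal to $b_\alpha/N_\alpha$. The left-hand side in
Corollary~\ref{cor:HL} is therefore $\Lambda_{m,q}(P)$, and
Theorem~\ref{thm:C} applies.

The inequality in Corollary~\ref{cor:stability} is \eqref{eq:C} at
$p=2m$. For the last assertion take $P=z_1^{m-1}z_2$, which has $\Pd=0$,
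$\|P\|_{\BW}^2=1/m$, and $\|P\|_{2m}\le1$.

For $m\le p\le2m$, H\"older's inequality gives
$\|z\|_p\le n^{1/p-1/(2m)}\|z\|_{2m}$. Hence
$\|P\|_{\BW}\le\|P\|_{2m}\le n^{m/p-1/2}\|P\|_p$. The polynomial
$z_1^m+\dots+z_n^m$, whose norms are $\sqrt n$ and $n^{1-m/p}$, attains
this bound.
\end{proof}

A proof that reaches $p=2m$ can lose nothing on diagonal polynomials.
The main step is Proposition~\ref{prop:Bernstein}, a bound for a sum of
damped partial derivatives that has this property. It comes from
applying the classical Fej\'er-kernel form of Laguerre's polar
derivative in every variable; see \cite{RS} for the one-variable theory.

The other two analytic ingredients are borrowed. We pass from integrals
to coefficients by Helson's inequality \cite{Helson}, which was used for
weighted Bohnenblust--Hille estimates by Carando, Defant, and
Sevilla-Peris \cite{CDS}, following the scheme of \cite{DFOOS}. We pass
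from the polydisc to the $\ell_p$ ball by the coefficient-dependent
rescaling and entropy cancellation of Pellegrino and Teixeira \cite{PT}.
In \cite{PT}, which concerns unweighted coefficient norms, that
rescaling is combined with a derivative estimate carrying the factor
$\frac\pi2\,2^{(m-1)/2}$. Here such a uniform factor is replaced by a
weight that depends on the monomial and equals one on pure powers.
Section~\ref{sec:weights} shows that the orbit size $N_\alpha$
compensates for this weight.

\section{Fej\'er averaging and a mixed coefficient estimate}
\label{sec:Fejer}

From now on $m\ge2$. For $Q(z)=\sum_{|\alpha|=m}c_\alpha z^\alpha$ and
$1\le j\le n$, define
\[
 D_jQ(z):=\sum_{|\alpha|=m}\frac{\alpha_j}m
 \prod_{l\ne j}\Bigl(1-\frac{\alpha_l}m\Bigr)c_\alpha z^\alpha.
\]
This is a damped version of $z_j\partial_jQ/m$. If $Q$ is diagonal, then
$D_jQ(z)=c_{me_j}z_j^m$. We begin with a classical identity for the
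Fej\'er kernel.

\begin{lemma}\label{lem:Fejer}
For $\xi\in\TT$ put $\lambda(\xi):=m^{-2}|1+\xi+\dots+\xi^{m-1}|^2$.
For every $u\in\TT$ and every integer $0\le k\le m$,
\begin{equation}\label{eq:Fejer}
 \sum_{\xi^m=u}\lambda(\xi)\,\xi^k=1-\frac km+\frac km\,u.
\end{equation}
In particular, $\lambda$ is a probability distribution on the $m$th
roots of $u$.
\end{lemma}

\begin{proof}
Expanding the square gives
\[
 \lambda(\xi)=\frac1m\sum_{l\in\mathbb Z}
 \max\Bigl\{1-\frac{|l|}m,\,0\Bigr\}\,\xi^l.
\]
The average of $\xi^{k+l}$ over the $m$th roots of $u$ is $u^{(k+l)/m}$
if $m$ divides $k+l$, and zero otherwise. The index $l=-k$ contributes
$1-k/m$ to \eqref{eq:Fejer}, and $l=m-k$ contributes $(k/m)u$. Every
other $l\equiv-k\pmod m$ has $|l|\ge m$ and contributes nothing. The
last assertion is the case $k=0$.
\end{proof}

\begin{proposition}[A contractive Bernstein-type inequality]
\label{prop:Bernstein}
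For every $Q\in\Pol$ and every $z\in\TT^n$,
\begin{equation}\label{eq:Bernstein}
 \sum_{j=1}^n|D_jQ(z)|\le\|Q\|_\infty.
\end{equation}
\end{proposition}

\begin{proof}
Fix $z\in\TT^n$. For $u\in\TT^n$ set
\[
 \Phi(u):=\sum_{|\alpha|=m}c_\alpha z^\alpha
 \prod_{j=1}^n\Bigl(1-\frac{\alpha_j}m+\frac{\alpha_j}m\,u_j\Bigr).
\]
By Lemma~\ref{lem:Fejer}, applied in each variable,
\[
 \Phi(u)=\sum_{\xi_1^m=u_1}\cdots\sum_{\xi_n^m=u_n}
 \lambda(\xi_1)\cdots\lambda(\xi_n)\,Q(\xi_1z_1,\dots,\xi_nz_n).
\]
This is a convex combination of values of $Q$ on $\TT^n$, so
$|\Phi(u)|\le\|Q\|_\infty$.

Choose $u\in\TT^n$ with $u_jD_jQ(z)=|D_jQ(z)|$ for every $j$. The
polynomial $\zeta\mapsto\Phi(\zeta u)$ is bounded by $\|Q\|_\infty$ on
$\TT$, and hence so is each of its coefficients. Expanding the product
in the definition of $\Phi$ shows that the coefficient of $\zeta$ is
$\sum_ju_jD_jQ(z)$. This proves \eqref{eq:Bernstein}.
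\end{proof}

We shall integrate \eqref{eq:Bernstein} and use the following theorem of
Helson \cite{Helson}. Tori always carry normalized Haar measure.

\begin{lemma}[Helson's inequality]\label{lem:Helson}
Every polynomial $f(w)=\sum_\beta a_\beta w^\beta$ on $\CC^d$ satisfies
\[
 \Bigl(\sum_\beta\frac{|a_\beta|^2}{(\beta_1+1)\cdots(\beta_d+1)}\Bigr)^{1/2}
 \le\|f\|_{L^1(\TT^d)}.
\]
\end{lemma}

For integers $0\le k\le m$, put
\[
 h(k):=\frac{(1-k/m)^2}{k+1}.
\]

\begin{proposition}[Mixed coefficient estimate]\label{prop:mixed}
Every $Q(z)=\sum_{|\alpha|=m}c_\alpha z^\alpha$ satisfies
\begin{equation}\label{eq:mixed}
 \sum_{j=1}^n\Bigl(\sum_{|\alpha|=m}\Bigl(\frac{\alpha_j}m\Bigr)^2
 |c_\alpha|^2\prod_{l\ne j}h(\alpha_l)\Bigr)^{1/2}\le\|Q\|_\infty.
\end{equation}
\end{proposition}

\begin{proof}
The case $n=1$ is trivial, so let $n\ge2$ and fix $j$. Since $D_jQ$ is
homogeneous, $|D_jQ(z)|=|D_jQ(z/z_j)|$ on $\TT^n$. Therefore
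$\|D_jQ\|_{L^1(\TT^n)}=\|f_j\|_{L^1(\TT^{n-1})}$, where $f_j$ is
obtained from $D_jQ$ by setting $z_j=1$. This substitution merges no
monomials, because $\alpha_j=m-\sum_{l\ne j}\alpha_l$. By
Lemma~\ref{lem:Helson}, applied to $f_j$, the $j$th term on the left of
\eqref{eq:mixed} is at most $\|D_jQ\|_{L^1(\TT^n)}$. Now sum over $j$
and use \eqref{eq:Bernstein}.
\end{proof}

Setting $z_j=1$ removes the factor $1/(\alpha_j+1)$ from Helson's
weight. Since $h(0)=1$, this makes \eqref{eq:mixed} an equality for
every diagonal $Q$.

\section{Orbit weights and the extremal multiplicity pattern}
\label{sec:weights}

The weights in \eqref{eq:mixed} will enter through the geometric mean
\begin{equation}\label{eq:W}
 W_\alpha:=\prod_{j:\,\alpha_j>0}w_{\alpha,j}^{\,\alpha_j/m},
 \qquad
 w_{\alpha,j}:=\frac{\alpha_j}m\prod_{l\ne j}h(\alpha_l).
\end{equation}
If $\alpha$ is pure, then $W_\alpha=N_\alpha=1$. If $\alpha$ is nonpure,
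then $0<W_\alpha<1$, and collecting the powers of each $h(\alpha_j)$
gives
\begin{equation}\label{eq:W-product}
 W_\alpha^m=\prod_{j:\,\alpha_j>0}
 \Bigl(\frac{\alpha_j}m\Bigr)^{\alpha_j}h(\alpha_j)^{m-\alpha_j}.
\end{equation}
To treat all degrees together, set
\[
 M:=\max\{m,8\},\qquad
 \Gamma_m:=m^{M-4}\,2^{1-m}\Bigl(1-\frac1m\Bigr)^{3(m-1)}.
\]

\begin{lemma}\label{lem:pattern}
Every nonpure $\alpha$ with $|\alpha|=m$ satisfies
$N_\alpha^MW_\alpha^m\ge\Gamma_m$.
\end{lemma}

\begin{proof}
For $\alpha=(m-1,1,0,\dots,0)$ we have $N_\alpha=m$ and
\[
 W_\alpha^m=\Bigl(1-\frac1m\Bigr)^{m-1}\cdot\frac1{m^3}\cdot\frac1m\cdot
 \Bigl(\frac{(1-1/m)^2}2\Bigr)^{m-1},
\]
so $N_\alpha^MW_\alpha^m=\Gamma_m$. We show that this pattern gives the
minimum.

With $0\log0=0$, define for $0\le k\le m-1$
\[
 F(k):=M\log k!+(m-k)\log(k+1)-k\log\frac km-2(m-k)\log\frac{m-k}m.
\]
Then $F(0)=0$, and \eqref{eq:W-product} gives
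$\log(N_\alpha^MW_\alpha^m)=M\log m!-\sum_jF(\alpha_j)$. It suffices to
prove that
\begin{equation}\label{eq:F-goal}
 \sum_jF(\alpha_j)\le F(m-1)+F(1)\qquad\text{for nonpure }\alpha.
\end{equation}

\medskip\noindent\textbf{Second differences.}
For $1\le k\le m-2$, let $\Delta_k:=F(k+1)-2F(k)+F(k-1)$. For $k\ge1$,
put $L_k:=\log(1+1/k)$ and let
\[
 \delta_k:=(k+1)L_k-(k-1)L_{k-1}
\]
be the second difference of $x\log x$ at $k$. Here $(k-1)L_{k-1}$ means
$0$ when $k=1$. The sequence $(\delta_k)$ decreases, because the second
derivative of $x\log x$ does, and
\[
 2\delta_2=\log\frac{729}{256}<1.05,\qquad
 2\delta_3=2\log\frac{1024}{729}<0.68.
\]
The four terms of $F$, with their signs, have second differences
\[
 ML_k,\qquad (m-k-1)L_{k+1}-(m-k+1)L_k,\qquad
 -\delta_k,\qquad-2\delta_{m-k}.
\]
Their sum is
\[
 \Delta_k=(k-1)L_{k-1}+(M-m-2)L_k+(m-k-1)L_{k+1}-2\delta_{m-k}.
\]
Since $M\ge m$ and $L_k\ge L_{k+1}$, it follows that
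\begin{equation}\label{eq:Delta}
 \Delta_k\ge B_k-2\delta_{m-k},\qquad
 B_k:=(k-1)L_{k-1}-2L_k+(M-k-1)L_{k+1}.
\end{equation}

Using $M\ge8$, we find
\[
 B_1\ge\log\frac{729}{256}=2\delta_2,\qquad
 B_2\ge\log\frac{8192}{2187}>1.32,\qquad
 B_3\ge\log\frac{50625}{16384}>1.12.
\]
As $\delta_{m-k}\le\delta_2$, this gives
\begin{equation}\label{eq:small-k}
 \Delta_k\ge0\qquad\text{for }1\le k\le\min\{3,m-2\}.
\end{equation}
For $k\ge4$ we have $(k-1)L_{k-1}\ge3\log\frac43$ and
$L_k-L_{k+1}=\log\frac{(k+1)^2}{k(k+2)}\le\log\frac{25}{24}$. Hence
\begin{equation}\label{eq:large-k}
 B_k\ge3\log\frac43-2\log\frac{25}{24}+(M-k-3)L_{k+1}
 >0.78+(M-k-3)L_{k+1}.
\end{equation}
In particular,
\begin{equation}\label{eq:middle-k}
 \Delta_k>0.78-2\delta_3>0\qquad\text{for }4\le k\le m-3.
\end{equation}

\medskip\noindent\textbf{Majorization.}
We use Karamata's inequality: if $\beta$ majorizes $\alpha$ and $F$ is
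convex on an interval containing their entries, then
$\sum_jF(\alpha_j)\le\sum_jF(\beta_j)$.

If $m\le5$, then $F$ is convex on $\{0,\dots,m-1\}$ by
\eqref{eq:small-k}. Every nonpure $\alpha$ is majorized by
$(m-1,1,0,\dots,0)$, and \eqref{eq:F-goal} follows.

Let $m\ge6$. By \eqref{eq:small-k} and \eqref{eq:middle-k}, $F$ is convex
on $\{0,\dots,m-2\}$. A nonpure $\alpha$ that is not a permutation of
$(m-1,1,0,\dots,0)$ has all its entries in this set, and it is majorized
by $(m-2,2,0,\dots,0)$. Thus $\sum_jF(\alpha_j)\le F(m-2)+F(2)$. Finally,
\[
 F(m-1)+F(1)-F(m-2)-F(2)=\sum_{k=2}^{m-2}\Delta_k
 \ge\Delta_2+\Delta_{m-2}.
\]
By \eqref{eq:Delta} and \eqref{eq:large-k},
\[
 \Delta_2>1.32-0.68=0.64,\qquad
 \Delta_{m-2}>0.78-\log\frac65-1.05>-0.46.
\]
The sum is positive, which proves \eqref{eq:F-goal}.
\end{proof}

\begin{lemma}\label{lem:Gamma}
One has $\Gamma_2=1$, and $\Gamma_m>1$ for $m\ge3$. For $m\ge8$,
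$\Gamma_m^{1/m}=\gamma_m>m/8$.
\end{lemma}

\begin{proof}
First, $\Gamma_2=2^4\cdot2^{-1}\cdot2^{-3}=1$. For all $m\ge2$,
\[
 \Bigl(1-\frac1m\Bigr)^{3(m-1)}>\e^{-3}>\frac4{81}.
\]
For $m=3,\dots,7$, the values of $m^42^{1-m}$ are
$\frac{81}4$, $32$, $\frac{625}{16}$, $\frac{81}2$, $\frac{2401}{64}$.
None is smaller than $\frac{81}4$, so $\Gamma_m>1$. For $m\ge8$ we have
$M=m$, and $\Gamma_m=\gamma_m^m$ by \eqref{eq:gamma}. In this range
$4^m/m^4$ increases from the value $16$, so
\[
 \Bigl(\frac8m\Bigr)^m\Gamma_m>\frac{2\cdot4^m}{\e^3m^4}
 \ge\frac{32}{\e^3}>1.\qedhere
\]
\end{proof}

\section{Rescaling and Bombieri
\texorpdfstring{$q$}{q}-norm contractivity}
\label{sec:rescaling}

Fix $0\ne P(z)=\sum b_\alpha z^\alpha\in\Pol$. Variables that do not
occur in $P$ affect none of the norms, and we discard them. In this
section and the next, sums over $\alpha$ run over
$S:=\{\alpha:b_\alpha\ne0\}$.

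Let $(\mu_\alpha)_{\alpha\in S}$ be positive numbers with sum one.
Following \cite{PT}, put
\[
 t_j:=\sum_\alpha\frac{\alpha_j}m\,\mu_\alpha,
 \qquad
 H:=-\sum_{j=1}^nt_j\log t_j.
\]
The numbers $t_j$ are positive and have sum one, and
\begin{equation}\label{eq:H}
 \sum_\alpha\mu_\alpha\log t^\alpha=-mH.
\end{equation}
We use concavity of the logarithm in the form
\begin{equation}\label{eq:Jensen}
 \log\sum_ix_i\ge\sum_i\nu_i\log\frac{x_i}{\nu_i}
 \qquad\Bigl(x_i,\nu_i>0,\ \sum_i\nu_i=1\Bigr).
\end{equation}

\begin{lemma}\label{lem:entropy}
Let $1\le p\le\infty$ and $\tau:=1-2m/p$. Then
\begin{align}
 \log\|P\|_p^2&\ge\sum_\alpha\mu_\alpha
 \log\frac{W_\alpha|b_\alpha|^2}{\mu_\alpha}+\tau H,
 \label{eq:entropy-1}\\
 \log\|P\|_p^2&\ge\sum_\alpha\mu_\alpha
 \log\frac{|b_\alpha|^2}{\mu_\alpha}-(1-\tau)H.
 \label{eq:entropy-2}
\end{align}
The second inequality is strict if $S$ has at least two elements.
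\end{lemma}

\begin{proof}
The polynomial $Q(z):=P(t_1^{1/p}z_1,\dots,t_n^{1/p}z_n)$ has
coefficients $c_\alpha=b_\alpha t^{\alpha/p}$. Since $\sum_jt_j=1$, it
satisfies $\|Q\|_\infty\le\|P\|_p$. Let $s_j>0$ be the $j$th term on the
left of \eqref{eq:mixed}, so that
\[
 s_j^2=\sum_{\alpha:\,\alpha_j>0}\frac{\alpha_j}m\,w_{\alpha,j}|c_\alpha|^2.
\]
Proposition~\ref{prop:mixed} and \eqref{eq:Jensen} give
\[
 \log\|P\|_p^2\ge2\log\sum_js_j\ge\sum_jt_j\log\frac{s_j^2}{t_j^2}.
\]
For fixed $j$, the numbers $\alpha_j\mu_\alpha/(mt_j)$ have sum one.
Using them as weights in \eqref{eq:Jensen}, we get
\[
 \log\frac{s_j^2}{t_j^2}\ge\sum_{\alpha:\,\alpha_j>0}
 \frac{\alpha_j\mu_\alpha}{mt_j}
 \log\frac{w_{\alpha,j}|c_\alpha|^2}{\mu_\alpha t_j}.
\]
Multiply by $t_j$ and sum over $j$. By the definitions of $W_\alpha$ and
$t_j$,
\[
 \log\|P\|_p^2\ge\sum_\alpha\mu_\alpha
 \log\frac{W_\alpha|c_\alpha|^2}{\mu_\alpha}+H.
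\]
By \eqref{eq:H},
\begin{equation}\label{eq:c-to-b}
 \sum_\alpha\mu_\alpha\log|c_\alpha|^2
 =\sum_\alpha\mu_\alpha\log|b_\alpha|^2-(1-\tau)H,
\end{equation}
and \eqref{eq:entropy-1} follows.

Next, Parseval's identity and \eqref{eq:Jensen} give
\[
 \log\|Q\|_\infty^2\ge\log\sum_\alpha|c_\alpha|^2
 \ge\sum_\alpha\mu_\alpha\log\frac{|c_\alpha|^2}{\mu_\alpha}.
\]
With \eqref{eq:c-to-b}, this proves \eqref{eq:entropy-2}. Suppose that
$S$ has at least two elements, and let $\alpha$ and $\beta$ be the
largest and the smallest in lexicographic order. The Fourier coefficient
of $|Q|^2$ at $\alpha-\beta\ne0$ is $c_\alpha\overline{c_\beta}\ne0$.
Hence $|Q|$ is not constant on $\TT^n$, and
$\|Q\|_{L^2(\TT^n)}<\|Q\|_\infty$.
\end{proof}

The next lemma is the usual comparison between a joint entropy and the
entropies of its marginals.

\begin{lemma}\label{lem:marginal}
The number $E:=\sum_\alpha\mu_\alpha\log(N_\alpha/\mu_\alpha)$ satisfies
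$H\le E\le mH$.
\end{lemma}

\begin{proof}
If $\alpha_j>0$, then $\alpha_jN_\alpha/m=(m-1)!/(\alpha-e_j)!\ge1$, so
$t_j\ge\alpha_j\mu_\alpha/m\ge\mu_\alpha/N_\alpha$. Thus
$t^\alpha\ge(\mu_\alpha/N_\alpha)^m$, and \eqref{eq:H} gives $H\le E$.
By \eqref{eq:H}, \eqref{eq:Jensen}, and the multinomial theorem,
\[
 E-mH=\sum_\alpha\mu_\alpha\log\frac{N_\alpha t^\alpha}{\mu_\alpha}
 \le\log\sum_\alpha N_\alpha t^\alpha\le0.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:q}
Let $m\ge2$, $m<p\le\infty$, and $q=q_{m,p}$. Then
\begin{equation}\label{eq:q}
 \sum_\alpha(N_\alpha W_\alpha)^{q/2}N_\alpha^{1-q}|b_\alpha|^q\le\|P\|_p^q.
\end{equation}
\end{proposition}

\begin{proof}
Normalize $P$ so that the left-hand side is one, and let $\mu_\alpha$ be
its term of index $\alpha$. Then
$(\mu_\alpha/N_\alpha)^{2/q}=W_\alpha|b_\alpha|^2/N_\alpha$, that is,
\[
 \frac{W_\alpha|b_\alpha|^2}{\mu_\alpha}
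 =\Bigl(\frac{\mu_\alpha}{N_\alpha}\Bigr)^{2/q-1}.
\]
So \eqref{eq:entropy-1} reads
\[
 \log\|P\|_p^2\ge\tau H-\Bigl(\frac2q-1\Bigr)E.
\]
If $p\le2m$, then $2/q-1=\tau\le0$, and the right-hand side equals
$|\tau|(E-H)$. If $p\ge2m$, then $2/q-1=\tau/m\ge0$, and it equals
$\tau(H-E/m)$. Both quantities are nonnegative by
Lemma~\ref{lem:marginal}. Hence $\|P\|_p\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We may assume $P\ne0$. Since $m\ge8$, Lemmas~\ref{lem:pattern}
and~\ref{lem:Gamma} give $N_\alpha W_\alpha\ge\gamma_m>1$ for nonpure
$\alpha$, while $N_\alpha W_\alpha=1$ for pure $\alpha$. Thus
\eqref{eq:q} implies \eqref{eq:C}. Because
\[
 \Lambda_{m,q}(P)^q=\Lambda_{m,q}(\Pd)^q+\Lambda_{m,q}(P-\Pd)^q,
\]
we get $\Lambda_{m,q}(P)\le\|P\|_p$, with strict inequality unless $P$ is
diagonal.

For diagonal $P$, the two sides are the $\ell_q$ and $\ell_s$ norms of
$(b_{me_j})_j$, where $s=p/(p-m)$; see \eqref{eq:diagonal}. If $p\le2m$,
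then $q=s$ and equality holds. If $p>2m$, then
$2/s-1=\tau>\tau/m=2/q-1$. In this case $s<q$, and the two norms agree
exactly when at most one coefficient is nonzero.
\end{proof}

\section{Proof of the threshold theorem}
\label{sec:threshold}

For $m\ge8$, Theorem~\ref{thm:A} can be read off from
Theorem~\ref{thm:C}. To include the lower degrees, we combine the two
estimates of Lemma~\ref{lem:entropy} so that $H$ cancels.

\begin{proposition}\label{prop:Hilbert}
Let $m\ge2$, $2m\le p\le\infty$, and $0\ne P\in\Pol$. Then
\begin{equation}\label{eq:Hilbert}
 \sum_\alpha W_\alpha^{2m/p}|b_\alpha|^2\le\|P\|_p^2.
\end{equation}
The inequality is strict if $p>2m$ and $P$ has at least two nonzero
coefficients.
\end{proposition}

\begin{proof}
Here $0\le\tau\le1$. Multiply \eqref{eq:entropy-1} by $1-\tau=2m/p$,
multiply \eqref{eq:entropy-2} by $\tau$, and add. The result is
\[
 \log\|P\|_p^2\ge\sum_\alpha\mu_\alpha
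 \log\frac{W_\alpha^{2m/p}|b_\alpha|^2}{\mu_\alpha},
\]
with strict inequality if $\tau>0$ and $S$ has at least two elements.
Now take $\mu_\alpha$ proportional to $W_\alpha^{2m/p}|b_\alpha|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The hypothesis is $p\ge2M$, and we may assume $P\ne0$. For nonpure
$\alpha$ we have $W_\alpha<1$, so Lemmas~\ref{lem:pattern}
and~\ref{lem:Gamma} give
\begin{equation}\label{eq:final}
 N_\alpha W_\alpha^{2m/p}\ge N_\alpha W_\alpha^{m/M}\ge\Gamma_m^{1/M}\ge1.
\end{equation}
For pure $\alpha$ the left-hand side is one. By
Proposition~\ref{prop:Hilbert},
\[
 \|P\|_{\BW}^2=\sum_\alpha\frac{|b_\alpha|^2}{N_\alpha}
 \le\sum_\alpha W_\alpha^{2m/p}|b_\alpha|^2\le\|P\|_p^2.
\]
This proves \eqref{eq:A}. Since $p_m\ge2m$, we obtain $p_m=2m$ for
$m\ge8$.

If $p=2m$, then $m\ge8$ and $q_{m,p}=2$, and Theorem~\ref{thm:C} gives
the equality cases. Suppose that $p>2m$ and that equality holds. By
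Proposition~\ref{prop:Hilbert}, $P=cz^\alpha$ is a monomial, and
$N_\alpha W_\alpha^{2m/p}=1$. The first inequality in \eqref{eq:final}
is strict if $p>2M$, and the last is strict if $m\ge3$. So a nonpure
$\alpha$ could occur only for $m=2$ and $p=16$. That case is excluded by
\[
 \|z_1z_2\|_{\BW}^2=\tfrac12<2^{-1/4}=\|z_1z_2\|_{16}^2.
\]
Hence $P=cz_j^m$. Both norms of such a polynomial equal $|c|$.
\end{proof}

\section{The quadratic case}
\label{sec:quadratic}

For a symmetric matrix $A$, the Bombieri--Weyl norm of $z^{\mathsf T}Az$
is the Hilbert--Schmidt norm of $A$. If $A$ is also unitary, this norm
is $\sqrt n$, and $|z^{\mathsf T}Az|\le\sqrt n$ on the unit ball of
$\ell_4^n$. The bound can be attained only when all entries of $z$ and
$Az$ have the same modulus. Such vectors appear in the Sinkhorn normal
form for unitary matrices \cite{IW}, which suggested the example below.
We choose a reflection for which the points attaining the bound lie in a
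hyperplane, and we add a small square that vanishes on that hyperplane.

\begin{proposition}[Quadratic obstruction]\label{prop:quadratic}
For all sufficiently small $\varepsilon>0$, the polynomial
\[
 P_\varepsilon(z):=z_1^2+z_2^2+z_3^2-\frac29(2z_1+2z_2+z_3)^2
 +\varepsilon(z_1-z_2)^2
\]
on $\CC^3$ satisfies $\|P_\varepsilon\|_{\BW}>\|P_\varepsilon\|_4$.
\end{proposition}

\begin{proof}
Let $v:=\frac13(2,2,1)^{\mathsf T}$, $w:=(1,-1,0)^{\mathsf T}$, and
$U:=I-2vv^{\mathsf T}$. The matrix of $P_\varepsilon$ is
$U+\varepsilon ww^{\mathsf T}$. Since $v$ is a unit vector orthogonal to
$w$, its eigenvalues are $1+2\varepsilon$, $1$, and $-1$. Hence
\begin{equation}\label{eq:quadratic-BW}
 \|P_\varepsilon\|_{\BW}=\sqrt{3+4\varepsilon+4\varepsilon^2}
 \ge\sqrt3+\frac{2\varepsilon}{\sqrt3}.
\end{equation}
As $U$ is unitary, every $z$ with $\|z\|_4\le1$ satisfies
\begin{equation}\label{eq:quadratic-sup}
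 |P_0(z)|=|z^{\mathsf T}Uz|\le\|z\|_2^2\le\sqrt3.
\end{equation}

We claim that $\|z\|_4\le1$ and $|P_0(z)|=\sqrt3$ force $z_1=z_2$. After
multiplying $z$ by a unimodular scalar, we may assume $P_0(z)=\sqrt3$.
Equality in the two steps of \eqref{eq:quadratic-sup} gives
\[
 Uz=\overline z,\qquad |z_1|=|z_2|=|z_3|\ne0.
\]
Write $z=x+\mathrm iy$ with $x,y\in\RR^3$. Then $Ux=x$ and $Uy=-y$. Thus
$2x_1+2x_2+x_3=0$ and $y=s(2,2,1)^{\mathsf T}$ for some $s\in\RR$, and
\[
 x_1^2+4s^2=x_2^2+4s^2=x_3^2+s^2.
\]
In particular $x_1=\pm x_2$. If $x_1=-x_2$, then $x_3=0$ and
$x_1^2+3s^2=0$, which would give $z=0$. So $x_1=x_2$, and the claim
follows.

Suppose now that $\|P_\varepsilon\|_4\ge\|P_\varepsilon\|_{\BW}$ along a
sequence $\varepsilon\downarrow0$. Let $z^\varepsilon$ maximize
$|P_\varepsilon|$ on the unit ball of $\ell_4^3$. By
\eqref{eq:quadratic-BW},
\[
 \sqrt3+\frac{2\varepsilon}{\sqrt3}
 \le|P_0(z^\varepsilon)|+\varepsilon|z_1^\varepsilon-z_2^\varepsilon|^2.
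\]
Together with \eqref{eq:quadratic-sup}, this shows that
$|P_0(z^\varepsilon)|\to\sqrt3$ and
$|z_1^\varepsilon-z_2^\varepsilon|^2\ge2/\sqrt3$. Any limit point of
$(z^\varepsilon)$ contradicts the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Fix $\varepsilon$ as in Proposition~\ref{prop:quadratic}. For $p\ge4$,
H\"older's inequality gives
$\|P_\varepsilon\|_p\le3^{1/2-2/p}\|P_\varepsilon\|_4$. Hence there is
$\eta>0$ such that $\|P_\varepsilon\|_p<\|P_\varepsilon\|_{\BW}$ for
$4\le p\le4+\eta$. This proves $\mathcal C^{\BW}_{2,4}>1$ and $p_2>4$.
The bound $p_2\le16$ is part of Theorem~\ref{thm:A}.
\end{proof}

\end{document}
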